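\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\El}{\mathcal{E}l}
\newcommand{\Set}{\mathcal{S}et}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\Ext}{Ext}
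\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The cohomological dimension of filtered categories\\ and of commutative monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mitchell proved in 1973 that the last non-zero derived functor of the inverse limit over a directed set of cofinality $\aleph_n$ is $\lim^{n+1}$. The vanishing half of this theorem passes at once to filtered categories. The non-vanishing half does not: the ordered set underlying a filtered category of very large cofinality may be a single point. We prove the full statement: \emph{a filtered category of cofinality $\aleph_n$ has cohomological dimension exactly $n+1$, over every non-zero commutative ring.} The proof rests on a lower bound which adds the homology of a category of elements to the cofinality of its underlying ordered set.

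The same bound determines the cohomological dimension of every commutative monoid, which Cheng and Shapiro had computed in 1980 for finitely generated monoids and for cancellative ones. \emph{If the group completion has finite rank $r$ and the orders of its torsion elements are invertible, the dimension is $r$ when the augmentation ideal is finitely generated, and $r+n+1$ when it needs $\aleph_n$ generators. In all other cases the dimension is infinite.} An example shows that this formula fails for non-commutative monoids, even when the group of fractions is $\Z$.
\end{abstract}

\subsection*{Introduction}

All categories in this paper are small unless it is clear otherwise, $R$ is a non-zero commutative ring, and we use no set-theoretic hypotheses beyond ZFC. Our subject is the \emph{cohomological dimension} $\cd_R\C$ of a category $\C$, that is, the supremum of the degrees $i$ for which $\lim^i$ is non-zero on some inverse system of $R$-modules indexed by $\C$. We want to compute it when $\C$ is filtered, and when $\C$ is a commutative monoid.

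For directed sets the answer is classical. Goblot \cite{Go} showed that $\cd_R P\leq n+1$ if $P$ has cofinality $\aleph_n$. Mitchell, building on work of Osofsky, proved that equality holds, first for chains \cite{M1} and then for all directed sets \cite{M2}. Accounts of this circle of ideas can be found in \cite{O2,M3}, and a recent combinatorial treatment of the ordinals $\omega_n$ in \cite{Be}.

Ind-objects, flat functors and localizations come naturally indexed by filtered categories rather than by directed sets. For most purposes this makes no difference, since by a construction of Deligne \cite[Exp.~I, 8.1.6]{SGA} every filtered category $\C$ receives a cofinal functor from a directed set $P$. Here it does make a difference. An inverse system on $P$ need not come from one on $\C$, so that all we get is the upper bound $\cd_R\C\leq\cd_R P$. In the other direction, $\C$ maps to its underlying ordered set $\overline\C$, but this set is a point whenever $\C$ is a monoid. Nor does a lower bound follow from the flatness of the constant system, since a flat module can be arbitrarily large and yet projective.

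Some particular cases have been known for a long time. Dimension zero is studied in \cite{La,CM}, free semilattices are covered by the results of Pierce and Osofsky on independent idempotents \cite{Pi,O1}, and the orbit category of the finite subgroups of a locally finite group is treated by Dicks, Kropholler, Leary and Thomas \cite{DKLT}. To our knowledge the problem for an arbitrary filtered category has remained open. We solve it by showing that what $\overline\C$ forgets can be recovered from the categories of elements of the \emph{covariant} functors $\C\to\Set$. Write $\delta(\kappa)=0$, $n+1$ or $\infty$ according as the cardinal $\kappa$ is finite, equal to $\aleph_n$, or at least $\aleph_\omega$. Our basic tool is Theorem \ref{th:bound}:

\vspace{1ex}

\emph{Suppose that all the coslices of $\C$ are filtered. Let $\D$ be the category of elements of a functor $\C\to\Set$. If $\D$ is connected and has non-zero homology in degree $h$ over a residue field of $R$, then $\cd_R\C\geq h+\delta(\cf\overline\D)$.}

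\vspace{1ex}

Its proof is short, and uses Mitchell's theorem for directed sets, which we do not reprove. We apply it in three ways.

\vspace{1ex}

\noindent
1. Taking representable functors, we obtain our main result, Theorem \ref{th:main}: \emph{every filtered category satisfies $\cd_R\C=\delta(\cf\C)$.} For instance, a filtered category has a cofinal sequence if and only if $\lim^2$ vanishes on it.

\vspace{1ex}

\noindent
2. Taking quotients of a commutative monoid $M$, we compute $\cd_R M$ in all cases (Theorem \ref{th:monoid}). The case of abelian groups goes back to Balcerzyk \cite{Ba}. Cheng and Shapiro \cite{CS} proved that $M$ has the same dimension as its group completion if it is finitely generated or cancellative. Our formula contains their theorem, and says exactly when the two dimensions agree.

\vspace{1ex}

\noindent
3. We compute the dimension of a non-commutative monoid with group of fractions $\Z$ (Proposition \ref{prop:example}). It is one less than the commutative formula would predict.

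\subsection*{Organization of the paper}

Section \ref{sec:prelim} sets up the notation, states the results that we quote, and records how resolutions behave under two kinds of change of the indexing category. Section \ref{sec:bound} contains the lower bound.

Section \ref{sec:filtered} deals with filtered categories. In \S\,\ref{sub:cof} we express their cofinality in terms of ordered sets, and in \S\,\ref{sub:main} we prove the main theorem and apply it to monoids, flat functors and orbit categories.

Section \ref{sec:monoids} deals with commutative monoids. The upper bound is proved in \S\,\ref{sub:upper} and the formula in \S\,\ref{sub:formula}, and \S\,\ref{sub:example} contains the non-commutative example. In Appendix \ref{appendix} we carry the main theorem over to filtered $\infty$-categories.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology}\label{sub:terminology}

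\begin{enumerate}

\item A \emph{$\C$-module} is a functor from $\C^{op}$ to $R$-modules. The \emph{free} $\C$-modules are the direct sums of modules $R\C(-,c)$, and the projective ones are their direct summands. We write $R_\C$ for the constant module with value $R$. Then $\lim^i=\Ext^i(R_\C,-)$, so that $\cd_R\C$ is the projective dimension $\pd R_\C$. For a $\C$-module $A$ and a covariant functor $B$ there is a tensor product $A\otimes_\C B$, with $R\C(-,c)\otimes_\C B=B(c)$.

\item A monoid $M$ is a category with one object. Its modules are the right modules over the monoid algebra $RM$, and $\cd_R M$ is the projective dimension of the trivial right module $R$.

\item\label{it:base} If $R'$ is a non-zero commutative $R$-algebra, then $\cd_{R'}\C\leq\cd_R\C$. Indeed, a projective resolution of $R_\C$ splits over $R$ at each object, so it stays exact after tensoring with $R'$.

\item We write $\overline\C$ for the ordered set associated with the preorder in which $c\leq c'$ if there is an arrow $c\to c'$, and $\bar c$ for the class of $c$. The \emph{coslice} $c/\C$ is the category of arrows with source $c$. More generally, for $u:\J\to\C$, the objects of $c/u$ are the arrows $c\to uj$.

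\item\label{it:filtered} A category is \emph{filtered} if it is non-empty, any two objects map to a common one, and for any parallel arrows $f,g$ there is $h$ with $hf=hg$. The coslices of a filtered category are filtered. We write $H_*(\C;R)$ for the homology of the nerve. The nerve of a filtered category is contractible \cite[\S\,1]{Qu}.

\item\label{it:cofinal} Let $\J$ be filtered. A functor $u:\J\to\C$ is \emph{cofinal} if it satisfies:

\noindent
\begin{tabular}{rl}
{\bf C0}. & Every object of $\C$ has an arrow to some $uj$.\\
{\bf C1}. & Given $f,g:c\to uj$, there is $v:j\to j'$ with $u(v)f=u(v)g$.
\end{tabular}

\noindent
In this case all the categories $c/u$ are filtered.

\item The \emph{cofinality} $\cf\C$ of a filtered category is the least number of arrows of a filtered category $\J$ that has a cofinal functor to $\C$. For a directed set this is the least cardinality of a cofinal subset. For a cardinal $\kappa$ we put
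$$
\delta(\kappa)=\begin{cases}0&\text{if $\kappa$ is finite,}\\ n+1&\text{if $\kappa=\aleph_n$, $n<\omega$,}\\ \infty&\text{if $\kappa\geq\aleph_\omega$.}\end{cases}
$$

\item\label{it:deligne} A filtered category with at most $\kappa$ arrows, $\kappa$ infinite, receives a cofinal functor from a directed set of cardinality at most $\kappa$. This is Deligne's construction \cite[Exp.~I, 8.1.6]{SGA}. The bound holds because the elements of the directed set are finite subdiagrams of the product of the category with $\omega$.

\item\label{it:mitchell} (Mitchell \cite{M2}.) \emph{Every directed set $P$ satisfies $\cd_R P=\delta(\cf P)$.}

\item\label{it:jensen} (Jensen, Osofsky; see \cite{Je,O2}.) \emph{Over any ring, a flat module with at most $\aleph_n$ generators and relations has projective dimension at most $n+1$.}

\item\label{it:auslander} (Auslander \cite{Au}.) \emph{If a module is the union of a continuous well-ordered chain of submodules $I_\alpha$, with $I_0=0$ and $\pd(I_{\alpha+1}/I_\alpha)\leq n$ for all $\alpha$, then it has projective dimension at most $n$.}

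\end{enumerate}

\subsection{Categories of elements}

The facts in this subsection are standard. We include the arguments because the variance is essential in what follows.

\begin{definition}
Let $E:\C\to\Set$ be a covariant functor. The objects of its \emph{category of elements} $\El_E$ are the pairs $(c,x)$ with $x\in Ec$. An arrow $(c,x)\to(c',x')$ is an arrow $f:c\to c'$ such that $Ef(x)=x'$.
\end{definition}

The terminal functor has $\C$ as its category of elements, and $\C(c,-)$ has $c/\C$.

\begin{remark}\label{rem:homology}
The bar resolution of $R_\C$ has in degree $m$ the direct sum of the modules $R\C(-,c_0)$ over all strings $c_0\to\dots\to c_m$. Its tensor product with the linearization $RE$ of $E$ is the chain complex of the nerve of $\El_E$. Thus there is an isomorphism, natural in $E$,
$$\Tor^\C_*(R_\C,RE)\cong H_*(\El_E;R).$$
\end{remark}

\begin{proposition}\label{prop:restrict}
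For every functor $E:\C\to\Set$ with $\El_E$ non-empty, $\cd_R\El_E\leq\cd_R\C$.
\end{proposition}

\begin{proof}
Restriction along the projection $\pi:\El_E\to\C$ is exact and preserves the constant module. Given an object $(b,y)$, an arrow $f:b\to c$ of $\C$ is an arrow $(b,y)\to(c,x)$ for exactly one $x$, namely $Ef(y)$. Hence
$$\pi^*R\C(-,c)\cong\bigoplus_{x\in Ec}R\El_E\big(-,(c,x)\big),$$
so $\pi^*$ also preserves projective modules.
\end{proof}

For a functor $u:\J\to\C$, the left Kan extension of a $\J$-module $A$ is given by $(u_!A)(c)=A\otimes_\J R\C(c,u-)$. It takes $R\J(-,j)$ to $R\C(-,uj)$, so it preserves projective modules. The category of elements of $\C(c,u-)$ is $c/u$. Therefore, if $P_\bullet$ is a projective resolution of $R_\J$, Remark \ref{rem:homology} gives
\begin{equation}\label{eq:kan}
H_*\big((u_!P_\bullet)(c)\big)\cong H_*(c/u;R),
\end{equation}
naturally in $c$.

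\begin{proposition}\label{prop:cofinal}
Let $u:\J\to\C$ be a functor such that $c/u$ is filtered for every $c$. Then $\cd_R\C\leq\cd_R\J$, and $u$ induces an isomorphism $H_*(\J;R)\cong H_*(\C;R)$.
\end{proposition}

\begin{proof}
By \eqref{eq:kan} and \S\,\ref{sub:terminology}, item \ref{it:filtered}, $u_!$ takes a projective resolution of $R_\J$ to a projective resolution of $R_\C$. The second assertion follows from Quillen's Theorem A \cite[\S\,1]{Qu}.
\end{proof}

\section{A lower bound}\label{sec:bound}

\subsection{Categories with filtered coslices}

\begin{definition}
An \emph{Ore category} is a non-empty connected category all of whose coslices are filtered.
\end{definition}

The condition on the coslices says that any two arrows with the same source can be completed to a commutative square, and that $fh=gh$ implies $lf=lg$ for some $l$. Filtered categories are Ore. So are commutative monoids: $ab=ba$ completes the square, and one can take $l=h$.

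\begin{lemma}\label{lem:ore}
Let $\C$ be an Ore category.
\begin{enumerate}
\item If $E:\C\to\Set$ is a functor with $\El_E$ non-empty and connected, then $\El_E$ is Ore.
\item The ordered set $\overline\C$ is directed.
\item For $p\in\overline\C$, let $\C_{\geq p}$ be the full subcategory of the objects $c$ with $\bar c\geq p$. The inclusion $\C_{\geq p}\to\C$ induces an isomorphism in homology.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The projection induces an isomorphism $(c,x)/\El_E\cong c/\C$.

2. Two objects are joined by a zigzag, and completing squares replaces the zigzag by two arrows with a common target.

3. Let $u$ be the inclusion. The category $c/u$ is a full subcategory of $c/\C$, it is non-empty by 2, and any arrow of $c/\C$ that starts in it also ends in it. Hence it is filtered, and Proposition \ref{prop:cofinal} applies.
\end{proof}

\subsection{The inequality}

\begin{theorem}\label{th:bound}
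Let $\C$ be an Ore category and $E:\C\to\Set$ a functor such that $\D=\El_E$ is non-empty and connected. Let $k$ be a field which is an $R$-algebra, and suppose that $H_h(\D;k)\neq0$. Then
$$\cd_R\C\ \geq\ h+\delta(\cf\overline\D).$$
\end{theorem}

\begin{proof}
By \S\,\ref{sub:terminology}, item \ref{it:base}, and Proposition \ref{prop:restrict}, $\cd_R\C\geq\cd_k\D$. We may assume that $d=\cd_k\D$ is finite. Choose a projective resolution $P_\bullet$ of $k_\D$ of length $d$, let $q:\D\to\overline\D$ be the projection, and put $K_\bullet=q_!P_\bullet$. This is a complex of projective $\overline\D$-modules concentrated in degrees $0,\dots,d$.

For each $p\in\overline\D$, the functor $\overline\D(p,q-)$ is a subfunctor of the terminal functor $1:\D\to\Set$, and its category of elements is $\D_{\geq p}$. These inclusions define a chain map from $K_\bullet$ to the constant complex of $\overline\D$-modules with value $V_\bullet=P_\bullet\otimes_\D k1$. By Remark \ref{rem:homology}, the map it induces in homology at $p$ is $H_*(\D_{\geq p};k)\to H_*(\D;k)$. This is an isomorphism by Lemma \ref{lem:ore}. So the chain map is a quasi-isomorphism.

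The complex of vector spaces $V_\bullet$ has non-zero homology in degree $h$, so it has a direct summand consisting of $k$ in degree $h$. Consequently the module $k_{\overline\D}$, placed in degree $h$, is a direct summand of $K_\bullet$ in the derived category of $\overline\D$-modules. For every $\overline\D$-module $A$, the group $\Ext^i(k_{\overline\D},A)$ is then a direct summand of $H^{h+i}\Hom(K_\bullet,A)$, which vanishes when $h+i>d$. Thus $h+\cd_k\overline\D\leq d$. Since $\overline\D$ is directed, Mitchell's theorem (\S\,\ref{sub:terminology}, item \ref{it:mitchell}) finishes the proof.
\end{proof}

\section{Filtered categories and the main theorem}\label{sec:filtered}

In this section $\C$ is a filtered category.

\subsection{Cofinality in terms of ordered sets}\label{sub:cof}

\begin{notation}
We call $\overline\C$ and the directed sets $\overline{c/\C}$, for $c\in\C$, the \emph{directed sets of $\C$}. We write $\mu(\C)$ for the supremum of their cofinalities. A set $A$ of arrows with source $c$ represents a cofinal subset of $\overline{c/\C}$ exactly when, for every arrow $h$ with source $c$, there is an $l$ with $lh\in A$.
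\end{notation}

A directed set of finite cofinality has a greatest element, so $\mu(\C)$ is either $1$ or infinite.

\begin{proposition}\label{prop:mu}
We have $\mu(\C)\leq\cf\C$. Moreover:
\begin{enumerate}
\item If $\mu(\C)=1$, then $\C$ has a cofinal filtered subcategory consisting of one object, its identity and an idempotent.
\item If $\mu(\C)$ is infinite, then $\C$ has a cofinal filtered subcategory with at most $\mu(\C)$ arrows.
\end{enumerate}
In particular $\delta(\cf\C)=\delta(\mu(\C))$.
\end{proposition}

\begin{proof}
Let $u:\J\to\C$ be cofinal, with $\J$ filtered. By {\bf C0} the objects $uj$ are cofinal in $\overline\C$. Given $c$, fix $f:c\to uj_0$. For $h:c\to b$ we can find $g:b\to uj$ and $w:j_0\to j$, and then {\bf C1} gives $v$ with $u(v)gh=u(vw)f$. So the arrows $u(w')f$, for $w'$ an arrow of $\J$ with source $j_0$, are cofinal in $\overline{c/\C}$. This proves $\mu(\C)\leq\cf\C$.

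1. Let $b$ be an object to which every object maps. Choose an arrow with source $b$ that represents the greatest element of $\overline{b/\C}$. Composing it with an arrow to $b$, we may assume that it is an endomorphism $e:b\to b$. Given $f,g:c\to b$, there is $h$ with $hf=hg$, and there is $l$ with $lh=e$. Therefore $ef=eg$. Taking $f=e$ and $g=id_b$ we get $e^2=e$. The subcategory $\{id_b,e\}$ is thus filtered, and it satisfies {\bf C0} and {\bf C1}.

2. Put $\mu=\mu(\C)$. Choose a set $O$ of at most $\mu$ objects which is cofinal in $\overline\C$, and for each object $c$ a set $A_c$ of at most $\mu$ arrows which is cofinal in $\overline{c/\C}$. Choose also, for each pair of objects, arrows to a common object, and for each parallel pair $f,g$ an arrow $h$ with $hf=hg$. Let $\J$ be the smallest subcategory that contains $O$, contains $A_c$ for each of its objects $c$, and contains the arrows chosen for its pairs of objects and for its parallel pairs. It is reached from $O$ in countably many steps, each adding at most $\mu$ arrows, so it has at most $\mu$ arrows. It is filtered by construction, and {\bf C0} holds because it contains $O$. Finally, let $f,g:x\to c$ be arrows of $\C$ with $c\in\J$. Take $h$ in $\C$ with $hf=hg$, and $l$ with $lh\in A_c$. Then $lh$ is an arrow of $\J$ with $lhf=lhg$, which is {\bf C1}.
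\end{proof}

\subsection{The main theorem}\label{sub:main}

\begin{theorem}\label{th:main}
Let $\C$ be a filtered category and $R$ a non-zero commutative ring. Then
$$\cd_R\C=\delta(\cf\C).$$
Thus, for each $n\geq0$, the following are equivalent.
\begin{itemize}
\item[(i)] $\C$ receives a cofinal functor from a directed set of cardinality at most $\aleph_n$.
\item[(ii)] $\lim^{n+2}A=0$ for every inverse system $A$ of $R$-modules indexed by $\C$.
\item[(iii)] All the directed sets of $\C$ have cofinality at most $\aleph_n$.
\item[(iv)] $\C$ has a cofinal filtered subcategory with at most $\aleph_n$ arrows.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:bound}, with $h=0$ and $k$ a residue field of $R$, to the terminal functor and to the functors $\C(c,-)$. We obtain $\cd_R\C\geq\delta(\cf P)$ for every directed set $P$ of $\C$. The function $\delta$ commutes with suprema of cardinals that are equal to $1$ or infinite. Hence $\cd_R\C\geq\delta(\mu(\C))=\delta(\cf\C)$, by Proposition \ref{prop:mu}.

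For the opposite inequality let $\J\to\C$ be cofinal, where $\J$ is filtered and has $\cf\C$ arrows. By Proposition \ref{prop:cofinal}, $\cd_R\C\leq\cd_R\J$. If $\J$ is finite, its identity functor has a cocone. If $j$ is the vertex, the cocone splits the augmentation $R\J(-,j)\to R_\J$, so $\cd_R\J=0$. If $\J$ is infinite, \S\,\ref{sub:terminology}, item \ref{it:deligne}, gives a cofinal functor $P\to\J$ from a directed set of cardinality at most $\cf\C$. Then $\cd_R\J\leq\cd_RP\leq\delta(\cf\C)$.

Condition (ii) says that $\cd_R\C\leq n+1$. By Proposition \ref{prop:mu} and item \ref{it:deligne}, each of the other three says that $\cf\C\leq\aleph_n$.
\end{proof}

A monoid has only one coslice, so for monoids the theorem reads as follows.

\begin{corollary}
Let $M$ be a monoid in which for all $a,b$ there is $c$ with $ca=cb$. Let $\lambda$ be the least cardinality of a subset of $M$ that meets every principal left ideal $Ma$. Then $\cd_RM=\delta(\lambda)$. \qed
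\end{corollary}

A functor $F:\A^{op}\to\Set$ is \emph{flat} if the category $\A/F$ of representable functors over $F$ is filtered. The theorem gives a cohomological test for the size of its presentations.

\begin{corollary}\label{cor:flat}
A flat functor $F$ is the colimit of a filtered diagram of representable functors with at most $\aleph_n$ arrows if and only if $\cd_R(\A/F)\leq n+1$.
\end{corollary}

\begin{proof}
A diagram of representable functors indexed by a filtered category $\J$, together with a cocone with vertex $F$, is a functor $\J\to\A/F$. The map from the colimit to $F$ is surjective exactly when {\bf C0} holds, and injective exactly when {\bf C1} holds.
\end{proof}

\begin{remark}
In Corollary \ref{cor:flat}, $\cd_R(\A/F)$ cannot be replaced by the projective dimension of the $\A$-module $RF$. Let $\A$ be a skeleton of the category of finite pointed sets, and $F=\Hom(-,X)$ for a pointed set $X$ of any cardinality. For each finite pointed subset $S$ of $X$, collapsing the complement of $S$ to the base point defines an idempotent endomorphism $e_S$ of $RF$ with representable image. Since $e_Se_T=e_{S\cap T}$, M\"obius inversion decomposes $RF$ as a direct sum of summands of these images. So $RF$ is projective.
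\end{remark}

\begin{example}
Let $\F$ be a family of subgroups of a group $G$, closed under conjugation, directed under inclusion, and with union $G$. The category of orbits $G/H$, $H\in\F$, is filtered: two maps to $G/K$, given by cosets $aK$ and $bK$, become equal in $G/L$ when $L$ contains $K$ and $a^{-1}b$. Taking stabilizers identifies the ordered set of the coslice under $G/H$ with $\{L\in\F\mid L\supseteq H\}$, and the ordered set of the orbit category is an image of $\F$. Hence the Bredon cohomological dimension of $G$ with respect to $\F$ is $\delta(\cf\F)$. For the finite subgroups of a locally finite group of cardinality $\aleph_n$ we recover the value $n+1$ found in \cite{DKLT}.
\end{example}

\section{Commutative monoids}\label{sec:monoids}

In \S\,\ref{sub:upper} and \S\,\ref{sub:formula}, $M$ is a commutative monoid, $G$ is its group completion, and $r=\dim_\Q(G\otimes\Q)$ is the rank of $G$. Two elements $x,y\in M$ have the same image in $G$ exactly when $ax=ay$ for some $a\in M$. The algebra $RG$ is a localization of $RM$, and localizing a projective resolution of $R$ gives $\cd_RG\leq\cd_RM$.

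\subsection{An upper bound}\label{sub:upper}

\begin{definition}
A subset $S$ of $M$ is \emph{trivializing} if for each $m\in M$ there are $s,s'$ in the submonoid $\langle S\rangle$ generated by $S$ such that $sm=s'$. We write $\kappa(M)$ for the least cardinality of a trivializing subset.
\end{definition}

\begin{remark}\label{rem:quotient}
Let $M/S$ be the quotient of $M$ by the relations $s=1$, $s\in S$. Two elements $x,y$ become equal in $M/S$ exactly when $sx=s'y$ for some $s,s'\in\langle S\rangle$, and $R[M/S]=RM/(s-1\mid s\in S)$. So $S$ is trivializing if and only if the elements $s-1$ generate the augmentation ideal of $RM$. Each element of this ideal is a linear combination of finitely many elements $m-1$. Hence $\kappa(M)$ is finite exactly when the ideal is finitely generated, and otherwise it is the least number of generators of the ideal.
\end{remark}

\begin{proposition}\label{prop:upper}
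Suppose that $r$ is finite and that the order of every torsion element of $G$ is invertible in $R$. Then $\cd_RM\leq r+\delta(\kappa(M))$.
\end{proposition}

\begin{proof}
By \S\,\ref{sub:terminology}, item \ref{it:base}, we may assume that $R$ is the subring of $\Q$ obtained by inverting those orders. Let $S$ be trivializing of cardinality $\kappa(M)$, let $N=\langle S\rangle$, and let $u:N\to M$ be the inclusion. Note that

\vspace{1ex}
\noindent {\bf (1)}\quad if $x,y\in N$ and $xm=ym$ for some $m\in M$, then $xs'=ys'$ for some $s'\in N$,
\vspace{1ex}

\noindent as one sees by multiplying by an $s\in N$ with $sm=s'\in N$.

The category $*/u$ has the elements of $M$ as objects, and an arrow $m\to xm$ for each $x\in N$. Every object maps to an element of $N$, and two elements of $N$ map to their product. Together with {\bf (1)} this shows that $*/u$ is filtered. So $\cd_RM\leq\cd_RN$ by Proposition \ref{prop:cofinal}.

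The group completion of $N$ maps onto $G$ because $S$ is trivializing, and injectively by {\bf (1)}. Thus $RG$ is a localization of $RN$, and flat $RG$-modules are flat over $RN$. The group $G$ is a directed union of groups $\Z^s\times A$, with $s\leq r$ and $A$ finite of invertible order. Their homology with coefficients in any module over $R$ vanishes above degree $r$, and homology commutes with directed unions. Hence $R$ has flat dimension at most $r$ over $RG$, and therefore over $RN$.

If $S$ is finite, $RN$ is noetherian, so the flat and projective dimensions of $R$ agree and $\cd_RN\leq r$. If $|S|=\aleph_n$, the ring $RN$ has cardinality $\aleph_n$, and $R$ has a resolution by free modules of rank at most $\aleph_n$. The $r$-th syzygy is flat of cardinality at most $\aleph_n$. By \S\,\ref{sub:terminology}, item \ref{it:jensen}, $\cd_RN\leq r+n+1$. If $|S|\geq\aleph_\omega$ there is nothing to prove.
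\end{proof}

\subsection{The formula}\label{sub:formula}

\begin{notation}\label{not:lambda}
Suppose that $r$ is finite. We fix $t_1,\dots,t_r\in M$ whose images form a basis of $G\otimes\Q$, and we let $\Lambda\cong\Z^r$ be the subgroup of $G$ that they generate. We put $M'=M/\{t_1,\dots,t_r\}$, and we write $\lambda$ for the cofinality of $M'$ under divisibility.
\end{notation}

\begin{proposition}\label{prop:lambda}
If $r$ is finite, then $\cd_RM\geq r+\delta(\lambda)$.
\end{proposition}

\begin{proof}
Regard $M'$ as a functor $M\to\Set$, and let $\D$ be its category of elements. Every object of $\D$ receives an arrow from $1$, so $\D$ is connected. The preorder of $\D$ is divisibility in $M'$, so $\cf\overline\D=\lambda$. Let $k$ be a residue field of $R$. We have $kG\otimes_{kM}kM'=k[G/\Lambda]$. Remark \ref{rem:homology}, flat base change and Shapiro's lemma give, in this order,
$$H_r(\D;k)\cong\Tor_r^{kM}(k,kM')\cong\Tor_r^{kG}(k,k[G/\Lambda])\cong H_r(\Lambda;k)\cong k.$$
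Now apply Theorem \ref{th:bound} with $h=r$.
\end{proof}

The next lemma belongs to the known theory of abelian groups (see \cite{Ba}), and the use of independent idempotents is that of \cite{Pi,O1}. We give a proof since it now takes only a few lines.

\begin{lemma}\label{lem:group}
Suppose that $r$ is finite and that $G$ is not finitely generated. Let $k$ be a field in which the order of every torsion element of $G$ is invertible. Then $\cd_kG\geq r+\delta(|G|)$.
\end{lemma}

\begin{proof}
Suppose that $k$ has a projective resolution $P_\bullet$ over $kG$ that vanishes above degree $r$. Then $\Tor^{kG}_r(k,k[G/\Lambda])\cong k$ is a submodule of the projective $k[G/\Lambda]$-module $P_r\otimes_{kG}k[G/\Lambda]$. The action on this submodule is trivial because $kG$ is commutative. But $G/\Lambda$ is infinite, so its free modules have no non-zero invariant elements. Hence $\cd_kG\geq r+1$, which settles the countable case.

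Let $G$ be uncountable. The quotient of $G$ by its torsion subgroup embeds in $\Q^r$, so the torsion subgroup has cardinality $|G|$. It embeds in the divisible hull of its socle $A$. Hence $A=\bigoplus_{i\in I}A_i$, with each $A_i$ of prime order and $|I|=|G|$. Let $e_i\in kA_i$ be the average of the elements of $A_i$. It is an idempotent different from $0$ and $1$. The subalgebra $\bigotimes_ik[e_i]$ of $kA=\bigotimes_ikA_i$ is therefore the algebra of the monoid $Y$ of finite subsets of $I$ under union.

As $k[e_i]\cong k\times k$, we can write $kA_i=k[e_i]\oplus Q_i$ with $Q_i$ a projective $k[e_i]$-module. Then
$$kA=\bigoplus_{F\in Y}\Big(\bigotimes_{i\in F}Q_i\otimes\bigotimes_{i\notin F}k[e_i]\Big)$$
is projective over $kY$. Thus a projective resolution of $k$ over $k[\Lambda\times A]$ restricts to a projective resolution of the trivial module over $k[\Lambda\times Y]$. Since $\Lambda\times A$ is a subgroup of $G$,
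$$\cd_kG\ \geq\ \cd_k(\Lambda\times A)\ \geq\ \cd_k(\Lambda\times Y)\ \geq\ r+\delta(|I|).$$
The last inequality is Proposition \ref{prop:lambda} for the monoid $\Lambda\times Y$ and a basis of $\Lambda$. The quotient monoid is then $Y$, whose cofinality is $|I|$.
\end{proof}

\begin{theorem}\label{th:monoid}
Let $M$ be a commutative monoid whose group completion $G$ has rank $r$, and let $R$ be a non-zero commutative ring. If $r$ is finite and the order of every torsion element of $G$ is invertible in $R$, then
$$\cd_RM=r+\delta(\kappa(M)).$$
Otherwise $\cd_RM=\infty$.
\end{theorem}

\begin{proof}
If the hypotheses fail, then either $G$ contains $\Z^s$ for every $s$, or it contains $\Z/p$ for the characteristic $p$ of some residue field of $R$. In both cases $\cd_RM\geq\cd_RG=\infty$.

Assume now that they hold. By Proposition \ref{prop:upper} we only need the lower bound. Let $\gamma$ be the least number of generators of the group $G$, so that $\gamma=|G|$ if $\gamma$ is infinite. Proposition \ref{prop:lambda} and Lemma \ref{lem:group}, the latter for a residue field of $R$, give
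\begin{equation}\label{eq:max}
\cd_RM\ \geq\ r+\max\{\delta(\lambda),\delta(\gamma)\}.
\end{equation}
Choose a set $T\subseteq M$ of at most $2\gamma$ elements whose images generate $G$, and a set $L\subseteq M$ of $\lambda$ elements whose images are cofinal in $M'$. We claim that $S=\{t_1,\dots,t_r\}\cup T\cup L$ is trivializing. Let $m\in M$. There are $s,s'\in\langle T\rangle$ with $sm=s'$ in $G$, so $asm=as'$ for some $a\in M$. The image of $a$ in $M'$ divides the image of some $l\in L$. This means that $xba=yl$ for some $b\in M$ and $x,y\in\langle t_1,\dots,t_r\rangle$. Multiplying by $xb$ we get $(yls)m=yls'$, which proves the claim.

Therefore $\kappa(M)\leq r+2\gamma+\lambda$, so $\delta(\kappa(M))\leq\max\{\delta(\lambda),\delta(\gamma)\}$. With \eqref{eq:max} this finishes the proof.
\end{proof}

\begin{corollary}\label{cor:max}
If $r$ is finite, then $\cd_RM=\max\{\cd_RG,\ r+\delta(\lambda)\}$.
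\end{corollary}

\begin{proof}
If the order of some torsion element is not invertible, both sides are infinite. Otherwise the proof above shows that \eqref{eq:max} is an equality. A subset of $G$ is trivializing exactly when it generates $G$ as a group, so the theorem also gives $\cd_RG=r+\delta(\gamma)$.
\end{proof}

\begin{remark}
If $M$ is finitely generated, then $\kappa(M)$ and $\gamma$ are finite. If $M$ is cancellative, the set $T$ above is already trivializing. In both cases $\cd_RM=\cd_RG$, which is the theorem of Cheng and Shapiro \cite{CS}. In general the gap between the two dimensions is arbitrary. If $Y$ is the monoid of finite subsets of $\omega_n$, then $\N^r\times Y$ has dimension $r+n+1$, and its group completion $\Z^r$ has dimension $r$.
\end{remark}

The following corollary extends to all commutative monoids the description of the cancellative ones of dimension one (see \cite[\S\,1]{No}).

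\begin{corollary}
A commutative monoid satisfies $\cd_\Z M\leq1$ if and only if either $G$ is trivial and the augmentation ideal is countably generated, or $G\cong\Z$ and the augmentation ideal is finitely generated. \qed
\end{corollary}

\subsection{A non-commutative example}\label{sub:example}

Theorem \ref{th:bound} holds for all Ore monoids, and one could expect the same of Theorem \ref{th:monoid}, at least when the group of fractions is abelian. This is not the case.

\begin{proposition}\label{prop:example}
For each $n\geq1$ there is an Ore monoid $M$ with group of fractions $\Z$, whose augmentation ideal needs $\aleph_n$ generators as a right ideal, and such that $\cd_RM=n+1$.
\end{proposition}

\begin{proof}
Let $Y$ be the monoid of finite subsets of $\N\times\omega_n$ under union, with generators $e_{i,\alpha}=\{(i,\alpha)\}$. Let $\varphi$ be the surjective endomorphism of $Y$ given by $\varphi(e_{0,\alpha})=1$ and $\varphi(e_{i+1,\alpha})=e_{i,\alpha}$. Let $M$ be the set of symbols $t^as$, with $a\in\N$ and $s\in Y$, with the product
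$$(t^as)(t^bs')=t^{a+b}\varphi^b(s)s'.$$
Since $\varphi$ is onto, the left multiples of $t^bs'$ are the elements $t^cs$ with $c\geq b$ and $s\supseteq s'$. Also, two elements $t^bs'$, $t^bs''$ of the same degree become equal after multiplying on the left by an $s$ with $\varphi^b(s)=s's''$. It follows that $M$ is Ore, that the degree identifies its group of fractions with $\Z$, and that $\overline{*/M}=\N\times Y$ has cofinality $\aleph_n$. Theorem \ref{th:bound} for the representable functor gives $\cd_RM\geq n+1$.

For the upper bound, make $RY$ a right $RM$-module by letting $Y$ act by multiplication and $t$ act by $\varphi$. The map $t^as\mapsto s$ identifies it with $RM/(t-1)RM$. Left multiplication by $t-1$ is injective, so $\pd RY\leq1$. For $\alpha\leq\omega_n$ let $I_\alpha$ be the ideal of $RY$ generated by the elements $1-e_{i,\beta}$ with $i\in\N$, $\beta<\alpha$. We have $\varphi(I_\alpha)=I_\alpha$. The $I_\alpha$ thus form a strictly increasing continuous chain of $RM$-submodules, and $RY/I_{\omega_n}$ is the trivial module. The augmentation ideal of $RM$ maps onto $I_{\omega_n}$, so it cannot be generated by fewer than $\aleph_n=|M|$ elements.

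Fix $\alpha<\omega_n$. Put $B=RY/I_\alpha$ and $q_m=e_{0,\alpha}\cdots e_{m-1,\alpha}(1-e_{m,\alpha})$. The $q_m$ are orthogonal idempotents, $\varphi(q_{m+1})=q_m$, $\varphi(q_0)=0$, and
$$I_{\alpha+1}/I_\alpha=\bigoplus_{m\geq0}q_mB.$$
The $RY$-module $q_mB$ is the quotient of $RY$ by an ideal generated by at most $\aleph_{n-1}$ idempotents. It is therefore flat, and $q_mB\otimes_{RY}RM$ is a flat cyclic $RM$-module with at most $\aleph_{n-1}$ relations. Now $RM=\bigoplus_a t^aRY$, and $RY$ acts on the left of the summand $t^aRY$ through $\varphi^a$. Hence
$$q_mB\otimes_{RY}RM\ \cong\ \bigoplus_{a\geq0}\varphi^a(q_m)B\ =\ \bigoplus_{i\leq m}q_iB,$$
and the isomorphism is the natural map to $I_{\alpha+1}/I_\alpha$. So $I_{\alpha+1}/I_\alpha$ is the union of a countable chain of such modules. It is flat, with at most $\aleph_{n-1}$ generators and relations. By \S\,\ref{sub:terminology}, items \ref{it:jensen} and \ref{it:auslander}, $\pd I_{\omega_n}\leq n$. The exact sequence $0\to I_{\omega_n}\to RY\to R\to0$ gives $\cd_RM\leq n+1$.
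\end{proof}

\appendix
\numberwithin{equation}{section}

\section{The main theorem for $\infty$-categories}\label{appendix}

We use quasi-categories, as in \cite{Lu}. One of them is filtered if every map to it from a finite simplicial set extends to the cone. A functor $u:\J\to\C$ is cofinal if and only if, for each $c$, the space $\colim_{j\in\J}\Map(c,uj)$, which is the homotopy type of $c/u$, is contractible \cite[4.1.3.1]{Lu}.

Let $\C$ be a filtered $\infty$-category. Its homotopy category $h\C$ is filtered, and every inverse system of $R$-modules indexed by $\C$ factors through it. Filtered colimits of spaces preserve discrete spaces and commute with $\pi_0$, so $\C\to h\C$ is cofinal. Thus derived limits over $\C$ and over $h\C$ agree. Although they do not involve the higher homotopy of $\C$, they still control its size.

\begin{theorem}
Let $\C$ be a filtered $\infty$-category and $n\geq0$. The following are equivalent.
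\begin{itemize}
\item[(i)] $\C$ receives a cofinal functor from a filtered $\infty$-category with at most $\aleph_n$ simplices.
\item[(ii)] $\lim^{n+2}A=0$ for every inverse system $A$ of $R$-modules indexed by $\C$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{th:main}, (ii) says that $\cf h\C\leq\aleph_n$. If $\J\to\C$ is as in (i), then taking $\pi_0$ in the criterion above shows that $h\J\to h\C$ satisfies {\bf C0} and {\bf C1}. This gives (ii).

Assume (ii). By condition (iii) of Theorem \ref{th:main}, we can choose a set $O$ of objects which is cofinal in $\overline{h\C}$, and for each $c$ a set $A_c$ of edges whose classes are cofinal in $\overline{c/h\C}$, all these sets of cardinality at most $\aleph_n$. Closing up in countably many steps, we obtain a simplicial subset $\J\subseteq\C$ with at most $\aleph_n$ simplices which contains $O$, contains $A_c$ for each of its vertices $c$, has fillers for its inner horns, and has cones for its finite diagrams. It is a filtered $\infty$-category.

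Let $c\in\C$. The space $\colim_{j\in\J}\Map_\C(c,j)$ is non-empty because $O\subseteq\J$. A map from a sphere to it factors, up to homotopy, through some $\sigma:S^m\to\Map_\C(c,j)$. The filtered colimit $\colim_{b\in\C}\Map_\C(c,b)$ is contractible, so there is an edge $h:j\to b$ of $\C$ such that $h\circ\sigma$ is null-homotopic. Some composite $lh$ is homotopic to an edge of $A_j$, which lies in $\J$. So $\sigma$ becomes null-homotopic in the colimit over $\J$. This colimit is therefore contractible, and $\J\to\C$ is cofinal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Go} R. Goblot, \emph{Sur les d\'eriv\'es de certaines limites projectives. Applications aux modules}, Bull. Sci. Math. (2) 94 (1970), 251--255.

\bibitem{M1} B. Mitchell, \emph{Rings with several objects}, Adv. Math. 8 (1972), 1--161.

\bibitem{M2} B. Mitchell, \emph{The cohomological dimension of a directed set}, Canad. J. Math. 25 (1973), 233--238.

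\bibitem{O2} B. L. Osofsky, \emph{The subscript of $\aleph_n$, projective dimension, and the vanishing of $\varprojlim^{(n)}$}, Bull. Amer. Math. Soc. 80 (1974), 8--26.

\bibitem{M3} B. Mitchell, \emph{Some applications of module theory to functor categories}, Bull. Amer. Math. Soc. 84 (1978), 867--885.

\bibitem{Be} J. Bergfalk, \emph{The first omega alephs: from simplices to trees of trees to higher walks}, arXiv:2008.03386.

\bibitem{SGA} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas} (SGA 4), Tome 1, Lecture Notes in Math. 269, Springer, 1972.

\bibitem{La} O. A. Laudal, \emph{Note on the projective limit on small categories}, Proc. Amer. Math. Soc. 33 (1972), 307--309.

\bibitem{CM} C. C. Cheng, B. Mitchell, \emph{Flatness and projectivity of modules that come from $\mathbf{C}$-sets}, in: Algebra, Topology, and Category Theory, Academic Press, 1976, 33--44.

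\bibitem{Pi} R. S. Pierce, \emph{The global dimension of Boolean rings}, J. Algebra 7 (1967), 91--99.

\bibitem{O1} B. L. Osofsky, \emph{Homological dimension and cardinality}, Trans. Amer. Math. Soc. 151 (1970), 641--649.

\bibitem{DKLT} W. Dicks, P. H. Kropholler, I. J. Leary, S. Thomas, \emph{Classifying spaces for proper actions of locally finite groups}, J. Group Theory 5 (2002), 453--480.

\bibitem{Ba} S. Balcerzyk, \emph{The global dimension of the group rings of abelian groups III}, Fund. Math. 67 (1970), 241--250.

\bibitem{CS} C. C. Cheng, J. Shapiro, \emph{Cohomological dimension of an abelian monoid}, Proc. Amer. Math. Soc. 80 (1980), 547--551.

\bibitem{Qu} D. Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{Je} C. U. Jensen, \emph{Les foncteurs d\'eriv\'es de $\varprojlim$ et leurs applications en th\'eorie des modules}, Lecture Notes in Math. 254, Springer, 1972.

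\bibitem{Au} M. Auslander, \emph{On the dimension of modules and algebras III. Global dimension}, Nagoya Math. J. 9 (1955), 67--77.

\bibitem{No} B. V. Novikov, \emph{Semigroup cohomology and applications}, arXiv:0803.0463.

\bibitem{Lu} J. Lurie, \emph{Higher Topos Theory}, Ann. of Math. Studies 170, Princeton University Press, 2009.

\end{thebibliography}

\end{document}
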